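\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\LL}{\mathrm{L}}

\title[Sharp Lieb--Thirring inequalities on flat tori]
{Sharp Lieb--Thirring inequalities on flat two-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lieb--Thirring inequality for functions with zero mean on an
arbitrary flat two-dimensional torus $M$ with first eigenvalue $\lambda_1$.
For $\lambda_1|M|\le8$, which includes all rectangular tori with side ratio
at least $5$, we find the sharp constant explicitly and describe the extremal
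families. The sharp constants for vector fields and for divergence-free
fields follow. For $\lambda_1|M|\ge20$ the scalar constant is that of the
plane, and for the remaining tori we give a uniform bound.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The negative eigenvalues $\nu_j$ of the operator $-\Delta+V$ in
$L_2(\mathbb R^2)$ obey the Lieb--Thirring inequality~\cite{LT}
\begin{equation}\label{LT}
\sum_{\nu_j\le0}|\nu_j|\le\LL_{1,2}\int_{\mathbb R^2}V_-(x)^2dx .
\end{equation}
In its dual form it says that the density $\rho=\sum_{j=1}^N\varphi_j^2$ of an
$L_2$-orthonormal family in $H^1(\mathbb R^2)$ satisfies
\begin{equation}\label{orth}
\int_{\mathbb R^2}\rho^2dx\le\kk_2\sum_{j=1}^N\|\nabla\varphi_j\|^2,
\end{equation}
and the best constants are related by $\kk_2=4\LL_{1,2}$. It is known that
\begin{equation}\label{RS}
0.1709\ldots\le\kk_2\le\frac1{\sqrt3\,\pi}=0.1837\dots\,.
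\end{equation}
The lower bound is the best constant for $N=1$, computed in~\cite{Wein}, and
is conjectured to equal $\kk_2$. The upper bound is the recent theorem of Read
and Schulz~\cite[Theorem~2]{RS}, which improves~\cite{DLL}, \cite{FHJN},
\cite{CR}.

On a closed surface $M$ one considers functions with zero mean and the operator
\begin{equation}\label{oper}
-\Delta\varphi+\Pi(V\varphi),\qquad \Pi f=f-\frac1{|M|}\int_Mf\,dM .
\end{equation}
We denote the best constants in the analogues of \eqref{LT} and \eqref{orth}
by $\LL_1(M)$ and $\kk(M)=4\LL_1(M)$. They enter the estimates for the
dimension of the attractors of the Navier--Stokes equations~\cite{Lieb},
\cite{T}. For the sphere and the square torus Ilyin~\cite{I} proved that
$\LL_1(M)\le3/8$, that is, $\kk(M)\le3/2$. Ilyin, Laptev and Zelik~\cite{ILZ}
lowered this to $\kk(M)\le3\pi/32=0.2945\dots$\,. They also showed that the
constant depends on the shape of the torus: for a rectangular torus with
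integer side ratio $\alpha$,
\begin{equation}\label{ILZ}
\frac{3\alpha}{8\pi^2}\le\kk(M)\le\frac{3\pi\alpha}{32}\,.
\end{equation}
Bounds independent of $\alpha$ hold if the functions have zero mean on every
short circle~\cite{IL}; no such condition is imposed here.

In this article $M$ is an arbitrary flat two-dimensional torus. We measure its
shape by the dimensionless number
$$
\Lambda=\lambda_1|M|,
$$
where $\lambda_1$ is the first positive eigenvalue of $-\Delta$. A rectangular
torus with side ratio $\alpha\ge1$ has $\Lambda=4\pi^2/\alpha$. Our main
result, proved in section~\ref{S:Tori}, is the exact formula
\begin{equation}\label{exact}
\LL_1(M)=\frac1{2\Lambda},\qquad\kk(M)=\frac2\Lambda
\qquad\text{for}\quad\Lambda\le8 .
\end{equation}
Thus for $\alpha\ge5$ the bounds \eqref{ILZ} are replaced by the equality
$\kk(M)=\alpha/(2\pi^2)$, which is $5.8$ times smaller than the upper bound
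there. The constant is neither the semiclassical one nor the one for $N=1$:
it is attained by exactly two functions, the first eigenfunctions of the
Laplacian. We also show that $\kk(M)=\kk_2$ for $\Lambda\ge20$, and that
$$
\kk(M)\le\max\Bigl\{\frac14,\frac2\Lambda\Bigr\}
\quad\text{for every flat torus.}
$$
It is natural to expect that $\kk(M)=\max\{\kk_2,2/\Lambda\}$ always holds. We
do not prove this for $8<\Lambda<20$, and we do not determine $\kk_2$.

The proof of \eqref{exact} has two parts. Unfolding the torus onto the plane
and using \eqref{RS}, we see that a family violating \eqref{exact} has
explicitly bounded energy. Such families are then excluded by two
one-dimensional inequalities, which we prove in section~\ref{S:1D}. There we
complete a square with a primitive of the matrix density $(\varphi_i\varphi_j)$.
The use of this primitive is taken from Read and Schulz~\cite{RS}, and goes
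back to Benguria and Loss~\cite{BL} for a single function. We add to the
square a primitive of the family itself. This brings in the zero mean
condition and makes the inequality exact for the first two eigenfunctions.

In section~\ref{S:Aux} we prove two pointwise bounds, which reduce to
estimates of four elementary series.

In conclusion we fix the notation. The numbers $\kk(M)$ and $\Lambda$ are
invariant under dilations and rotations. We may therefore assume that
$\lambda_1=1$ and that the lattice of frequencies of $M$ is
\begin{equation}\label{lattice}
\{(m+sl,\ \alpha l):\ m,l\in\mathbb Z\},\qquad s\in\mathbb R,\quad
\alpha=\frac{4\pi^2}{\Lambda}\ge\frac{\sqrt3}2 .
\end{equation}
We use the coordinates $x=x_1$, $y=\alpha x_2$, in which $[0,2\pi]^2$ is a
fundamental domain, and denote the mean value over $M$ by
$\langle\,\cdot\,\rangle$. Since the operator \eqref{oper} is real, it suffices
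to consider real families. We write a family as a column
$U=(u_1,\dots,u_N)^T\in H^1(M,\mathbb R^N)$, $u_j=|M|^{1/2}\varphi_j$, and call
$U$ \emph{admissible} if $\langle U\rangle=0$ and $\langle UU^T\rangle=I$.
Setting
\begin{equation}\label{kappa}
J=\langle|U|^4\rangle,\quad X=\langle|U_x|^2\rangle,\quad
Y=\langle|U_y|^2\rangle,\quad
\varkappa(a)=\inf_{N,\,U}\frac{X+a^2Y}J,
\end{equation}
where $s$ is fixed and $a>0$ is arbitrary, we have
\begin{equation}\label{k-kappa}
\kk(M)=\frac1{\Lambda\varkappa(\alpha)}=\frac\alpha{4\pi^2\varkappa(\alpha)}\,.
\end{equation}
The Fourier series of $U$ is
$$
U=\sum_{\xi=(m,l)\ne0}U_\xi\,e^{i(\omega_\xi x+ly)},\qquad
\omega_\xi=m+sl,\qquad U_{-\xi}=\overline{U_\xi}\in\mathbb C^N,
$$
and orthonormality gives
\begin{equation}\label{Pars}
\sum_\xi U_\xi U_\xi^*=I,\qquad n_\xi:=|U_\xi|^2\le1,\qquad\sum_\xi n_\xi=N .
\end{equation}
The index $(m,0)$ is abbreviated to $m$, and $\xi+1$ stands for $(m+1,l)$. For
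a matrix, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|_{\rm op}$ is the
operator norm. The dot product in $\mathbb C^N$ is bilinear. Finally, we set
\begin{equation}\label{Q}
Q(x)=\frac1{2\pi}\int_0^{2\pi}UU^Tdy=\sum_{n\in\mathbb Z}Q_ne^{inx},\qquad
q=\max_x\|Q(x)\|_{\rm op},
\end{equation}
so that $Q_0=I$, and
\begin{align}
E&=\sum_{|m|\ge2}(m^2-2.1)\,n_m+\sum_{l\ne0}\omega_\xi^2n_\xi,\label{E}\\
\sigma&=\frac23\sum_{|m|=3}n_m+\frac13\sum_{|m|\ge4}(m^2-11)\,n_m
+\frac13\sum_{l\ne0}\omega_\xi^2n_\xi .\label{sigma}
\end{align}
Here $\sum_{l\ne0}$ runs over all $\xi=(m,l)$ with $l\ne0$.

\section{Lieb--Thirring inequalities on flat tori}\label{S:Tori}

For $V\in L_2(M)$ we estimate the negative trace of the operator \eqref{oper},
\begin{equation}\label{LTM}
\sum_{\nu_j\le0}|\nu_j|\le\LL_1(M)\int_MV_-^2\,dM,
\end{equation}
or, equivalently, the density of an orthonormal family with zero mean,
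\begin{equation}\label{orthM}
\int_M\rho^2dM\le\kk(M)\sum_{j=1}^N\|\nabla\varphi_j\|^2,
\qquad\kk(M)=4\LL_1(M).
\end{equation}

\begin{theorem}\label{T:main}
Let $M$ be a flat two-dimensional torus and $\Lambda=\lambda_1|M|$.

\noindent{\rm(i)} If $\Lambda\le8$, then
$$
\LL_1(M)=\frac1{2\Lambda},\qquad\kk(M)=\frac2\Lambda\,.
$$
Equality holds in \eqref{LTM} for $V\equiv-2\lambda_1$. A real family gives
equality in \eqref{orthM} if and only if $N=2$ and $\varphi_1,\varphi_2$ span
the first eigenspace.

\noindent{\rm(ii)} If $\Lambda\ge20$, then $\kk(M)=\kk_2\le1/(\sqrt3\,\pi)$.

\noindent{\rm(iii)} In all cases
$\max\{\kk_2,2/\Lambda\}\le\kk(M)\le\max\{1/4,2/\Lambda\}$.
\end{theorem}

We first compare the torus with the plane. The argument is the standard
Floquet--Bloch averaging (compare the periodic inequality in~\cite{FGL}),
applied to the family with the constant function adjoined.

\begin{lemma}\label{L:unfold}
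For every admissible $U$ and every $a>0$
\begin{equation}\label{unfold}
\frac a{4\pi^2\kk_2}\,(J+2N+1)\le X+a^2Y+\frac{1+a^2}{12}\,(N+1).
\end{equation}
\end{lemma}

\begin{proof}
If an operator $0\le\gamma\le1$ in $L_2(\mathbb R^2)$ has density
$\rho_\gamma\in L_2$, then \eqref{LT} with $V=-2\rho_\gamma/\kk_2$ and the
variational principle give
\begin{equation}\label{gamma}
\int_{\mathbb R^2}\rho_\gamma^2\le\kk_2\Tr(-\Delta\gamma).
\end{equation}
Put $u_0=1$ and regard $u_0,\dots,u_N$ as periodic functions of
$z=(x,y/a)\in\mathbb R^2$. They are orthonormal with respect to
$\langle\,\cdot\,\rangle$. Their frequencies lie in the lattice
$\mathcal L=\{(m+sl,al)\}$, which has the fundamental domain
$B=[-\frac12,\frac12]\times[-\frac a2,\frac a2]$. Let
$\chi\in C_0^\infty(\mathbb R^2)$, $0\le\chi\le1$, $\chi_R(z)=\chi(z/R)$, and
$$
\gamma=\frac1{4\pi^2}\sum_{j=0}^N\int_B(\,\cdot\,,\psi_{j,p})\psi_{j,p}\,dp,
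\qquad\psi_{j,p}=\chi_Re^{ip\cdot z}u_j .
$$
With $\widehat g(p)=\int ge^{-ip\cdot z}dz$, Bessel's inequality in
$\ell_2(\mathcal L)$ gives
$$
(\gamma f,f)\le\frac1{4\pi^2}\int_B\sum_{\zeta\in\mathcal L}
|\widehat{\chi_Rf}(\zeta+p)|^2dp=\|\chi_Rf\|^2,
$$
so that $0\le\gamma\le1$. The area of $B$ is $a$, and the means of $p$ and
$|p|^2$ over $B$ are $0$ and $(1+a^2)/12$. Hence
$\rho_\gamma=\frac a{4\pi^2}\chi_R^2(|U|^2+1)$ and
$$
\Tr(-\Delta\gamma)=\frac a{4\pi^2}\sum_{j=0}^N\int_{\mathbb R^2}
\Bigl(|\nabla(\chi_Ru_j)|^2+\frac{1+a^2}{12}\chi_R^2u_j^2\Bigr)dz .
$$
We insert this into \eqref{gamma}, divide by $R^2$ and let $R\to\infty$. Since
$\langle(|U|^2+1)^2\rangle=J+2N+1$, we obtain \eqref{unfold} with the factor
$\int\chi^4/\int\chi^2$ on the left. This factor can be made arbitrarily close
to~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We begin with the lower bounds. For $U=\sqrt2(\cos x,\sin x)^T$ we have $J=4$,
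$X=2$, $Y=0$. Hence $\varkappa\le1/2$ and $\kk(M)\ge2/\Lambda$. Next,
$C_0^\infty$ functions with zero integral are dense in $H^1(\mathbb R^2)$,
because $R^{-2}\chi(\cdot/R)\to0$ in $H^1$. By orthonormalization, $\kk_2$ is
approached by families of such functions. After a dilation the family is
supported in a disc that embeds in $M$. Therefore $\kk(M)\ge\kk_2$.

\smallskip
(i) If $\Lambda\le8$, then $\alpha^2\ge\pi^4/4>24$. We put $T=X+24Y$ and prove
the following assertion.
\begin{equation}\label{claim}
\text{If $J\ge2T$, then $N=2$ and }
\operatorname{span}(u_1,u_2)=\operatorname{span}(\cos x,\sin x).
\end{equation}
For such a family $J=2X$ and $Y=0$. So \eqref{claim} shows that
\begin{equation}\label{half}
\varkappa(a)=1/2\quad\text{for}\quad a^2\ge24,
\end{equation}
and identifies the extremal families. For $V\equiv-2\lambda_1$ both sides of
\eqref{LTM} are then equal to $2\lambda_1$.

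Suppose that $J\ge2T$. We use Lemma~\ref{L:unfold} with $a^2=24$. By
\eqref{RS} the coefficient on the left of \eqref{unfold} is at least
$\sqrt{72}/(4\pi)>0.675$. Hence
$$
0.675\,(2T+2N+1)\le T+\frac{25}{12}(N+1),\quad\text{so that}\quad
T\le2.1N+4.03 .
$$
On the other hand, $n_1+n_{-1}\le2$ and
$\sum_{l\ne0}n_\xi\le\sum l^2n_\xi=Y$, and therefore
$$
T-2.1N=E+24Y-1.1(n_1+n_{-1})-2.1\sum_{l\ne0}n_\xi\ge E+21.9Y-2.2 .
$$
This gives the energy bound
\begin{equation}\label{energy}
E+21.9\,Y\le6.23 .
\end{equation}

We now combine Propositions~\ref{P:short} and~\ref{P:long} below. With
$q_0=\frac12\bigl(24-\frac{23}8\bigr)=10.5625$ they give
\begin{equation}\label{key}
0\ge T-\frac J2\ge\sigma+\frac14|Q_4|^2-2(q-q_0)Y .
\end{equation}
Let us show that $d:=q-q_0$ is negative. Assume that $d\ge0$. By
Proposition~\ref{P:sup} and \eqref{energy},
$$
q\le8+\tfrac54E\le15.7875-27.375\,Y,\qquad q\le7+9\sigma .
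$$
Hence $27Y\le5.25-d$ and $9\sigma\ge d+3.5$, so that
$$
27(\sigma-2dY)\ge3(d+3.5)-2d(5.25-d)=2d^2-7.5d+10.5>0 .
$$
This contradicts \eqref{key}.

Thus $q<q_0$, and \eqref{key} implies that $Y=0$, $\sigma=0$ and $Q_4=0$. By
the first two equalities only $U_{\pm1}$ and $U_{\pm2}$ can be non-zero. Then
$Q_4=U_2U_2^T$, and so $U_2=0$. All the $u_j$ are therefore combinations of
$\cos x$ and $\sin x$, and $N\le2$. For $N=1$ we would have $J=3/2<2=2T$. This
proves \eqref{claim}.

\smallskip
(ii) Let $\sqrt3/2\le a\le a_0:=\pi^2/5$. Then
$a+1/a<2.4806<9\sqrt3/(2\pi)$. Since $N+1\le\frac23(2N+1)$, it follows from
\eqref{RS} that
$$
\frac{1+a^2}{12}(N+1)\le\frac{\sqrt3\,a}{4\pi}(2N+1)
\le\frac a{4\pi^2\kk_2}(2N+1),
$$
and Lemma~\ref{L:unfold} gives
\begin{equation}\label{near}
\varkappa(a)\ge\frac a{4\pi^2\kk_2}\,.
\end{equation}
If $\Lambda\ge20$, we can take $a=\alpha$, and $\kk(M)\le\kk_2$ by
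\eqref{k-kappa}.

\smallskip
(iii) It remains to show that $\varkappa(a)\ge a/\pi^2$ for
$a_0\le a\le\pi^2/2$. For $a^2\ge24$ this follows from \eqref{half}. As an
infimum of affine functions, $\varkappa$ is concave in $a^2$. By \eqref{near}
and \eqref{RS}, $\varkappa(a_0)\ge\sqrt3\,\pi/20>0.272$, and $a_0^2<3.9$. Hence
$$
\varkappa(a)\ge0.227+0.01135\,a^2
$$
at $a^2=a_0^2$ and at $a^2=24$, and therefore between these points. The
right-hand side is at least $2\sqrt{0.227\cdot0.01135}\,a>0.1015\,a>a/\pi^2$.
\end{proof}

We turn to vector fields. Let $\kk^{\rm vec}(M)$ be the best constant in
$$
\int_M\Bigl(\sum_{j=1}^N|v_j|^2\Bigr)^2dM\le
\kk^{\rm vec}(M)\sum_{j=1}^N\|\nabla v_j\|^2
$$
for orthonormal vector fields $v_j$ with zero mean, and let
$\kk^{\rm sol}(M)$ be the best constant when also $\operatorname{div}v_j=0$.

\begin{theorem}\label{T:vec}
On every flat torus $\kk^{\rm vec}(M)=2\kk(M)$ and
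$2/\Lambda\le\kk^{\rm sol}(M)\le\kk(M)$. In particular,
$$
\kk^{\rm vec}(M)=\frac4\Lambda,\qquad\kk^{\rm sol}(M)=\frac2\Lambda
\qquad\text{for}\quad\Lambda\le8 .
$$
\end{theorem}

\begin{proof}
On vector fields the operator \eqref{oper} is the orthogonal sum of two scalar
copies, which gives the first equality. For the upper bound on $\kk^{\rm sol}$
we use the doubling argument of~\cite{IMT}, see also~\cite{I}. Rotation through
$\pi/2$ turns divergence-free fields with zero mean into gradients. Adjoining
the rotated fields therefore preserves orthonormality and doubles both the
density and the energy, so that $4\kk^{\rm sol}\le2\kk^{\rm vec}$. The lower
bound is given by the normalized pair $(0,\cos x_1)$, $(0,\sin x_1)$.
\end{proof}

\begin{remark}
Part (ii) covers the square and the hexagonal torus. For completeness we note
that the sphere, the other surface in~\cite{I}, can be treated in the same way.
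The stereographic projection from $e\in\mathbb S^2$ has conformal factor
$\Omega(p)=1-p\cdot e$. If the $\varphi_j$ are orthonormal on $\mathbb S^2$,
then the $\Omega\varphi_j$ are orthonormal in the plane, and \eqref{orth} reads
$\int_{\mathbb S^2}\Omega^2\rho^2\le
\kk_2\sum_j\int_{\mathbb S^2}|\nabla(\Omega\varphi_j)|^2$.
The averages of $\Omega^2$, $\Omega\nabla\Omega$ and $|\nabla\Omega|^2$ over
$e$ are $4/3$, $0$ and $2/3$. For a family with zero mean, with the constant
function adjoined, this gives
$$
\int_{\mathbb S^2}\rho^2+\frac{2N+1}{4\pi}\le
\kk_2\Bigl(\sum_{j=1}^N\|\nabla\varphi_j\|^2+\frac{N+1}2\Bigr).
$$
Since $\kk_2<3/(4\pi)$, we obtain $\kk(\mathbb S^2)\le\kk_2$.
\end{remark}

\section{One-dimensional inequalities}\label{S:1D}

Since $|U|^4=|UU^T|^2$, the quantity $J$ is the sum of $\langle|Q|^2\rangle$ and
the variance of $UU^T$ along the short circles $x=\rm const$. We estimate the
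variance first.

\begin{proposition}\label{P:short}
For every admissible $U$ we have $J\le\langle|Q|^2\rangle+4qY$.
\end{proposition}

\begin{proof}
We fix an $x$ for which $U(x,\cdot)\in H^1$ and denote the mean in $y$ by
$\langle\,\cdot\,\rangle_y$. Let $F(y)$ be the periodic symmetric matrix with
$F_y=UU^T-Q$ and $\langle F\rangle_y=0$, and let
$$
D=\langle|F_y|^2\rangle_y=\langle|U|^4\rangle_y-|Q|^2 .
$$
Integration by parts gives
$D=\langle U\cdot F_yU\rangle_y=-2\langle U_y\cdot FU\rangle_y$. Since
$\Tr F_yF^2$ is a derivative, Wirtinger's inequality gives
$$
\langle|FU|^2\rangle_y=\langle\Tr(F_y+Q)F^2\rangle_y
=\langle\Tr QF^2\rangle_y\le q\langle|F|^2\rangle_y\le qD .
$$
By the Cauchy inequality $D\le4q\langle|U_y|^2\rangle_y$. It remains to average
in $x$.
\end{proof}

The estimate in the long direction is the main step. It is an equality for
$U=\sqrt2(\cos x,\sin x)^T$.

\begin{proposition}\label{P:long}
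For every admissible $U$
\begin{equation}\label{long}
X-\frac12\langle|Q|^2\rangle\ge\sigma+\frac14|Q_4|^2-\frac{23}8\,Y .
\end{equation}
\end{proposition}

The completion of the square in the proof controls all the non-constant
harmonics of $Q$ except the first, which we treat separately. We introduce the
half-lattice $P$ and its subset $P'$,
$$
P=\{(m,l):l>0\}\cup\{(m,0):m\ge1\},\qquad P'=P\setminus\{1,2\},
$$
and set
$$
h=\sum_{\xi\in P'}n_\xi,\qquad G_{\xi,\eta}=U_\xi\cdot U_\eta=G_{\eta,\xi}.
$$

\begin{lemma}\label{L:Q1}
$\displaystyle|Q_1|^2\le\frac{11}4\,n_2+\frac{19}4\,h+\frac54|G_{1,2}|^2$.
\end{lemma}

\begin{proof}
In the sum $Q_1=\sum_\xi U_{\xi+1}U_\xi^*$ the terms with $\xi=0$ and $\xi=-1$
vanish. Every other $\xi$ either lies in $P$ or equals $-\eta-1$ with
$\eta\in P$. Hence $Q_1=C+C^T$, where $C=\sum_{\xi\in P}U_{\xi+1}U_\xi^*$, and
\begin{equation}\label{CH}
|Q_1|^2=2|C|^2+2H,\qquad
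H=\Tr C\overline C=\sum_{\xi,\eta\in P}G_{\xi+1,\eta}\,\overline{G_{\eta+1,\xi}} .
\end{equation}
The shift $\xi\mapsto\xi+1$ maps $P$ onto $P\setminus\{1\}$ and
$P\setminus\{1\}$ onto $P'$. By \eqref{Pars} the matrix with columns $U_\xi$,
$\xi\in P$, has operator norm at most $1$, so that
\begin{equation}\label{C}
|C|^2\le\sum_{\xi\in P}n_{\xi+1}=n_2+h .
\end{equation}

In the sum for $H$ the term $\xi=\eta=1$ equals $|G_{1,2}|^2$. The terms in
which exactly one index is $1$ contribute at most
$$
2\sum_{\eta\in P\setminus\{1\}}|G_{2,\eta}||G_{\eta+1,1}|\le
\frac34|G_{2,2}|^2+\sum_{\zeta\in P'}
\Bigl(\frac34|G_{\zeta,2}|^2+\frac43|G_{\zeta,1}|^2\Bigr).
$$
The remaining terms contribute at most
$\sum_{\zeta\in P'}\sum_{\eta\in P\setminus\{1\}}|G_{\zeta,\eta}|^2$. Thus
$$
H\le|G_{1,2}|^2+\frac34|G_{2,2}|^2+\sum_{\zeta\in P'}
\Bigl(\frac43|G_{\zeta,1}|^2+\frac74|G_{\zeta,2}|^2
+\sum_{\eta\in P'}|G_{\zeta,\eta}|^2\Bigr).
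$$
By \eqref{Pars}, $\sum_{\eta\in\mathbb Z^2}|G_{\zeta,\eta}|^2=n_\zeta$ for every
$\zeta$. For $\zeta=2$ this sum contains the term
$|G_{2,-2}|^2=n_2^2\ge|G_{2,2}|^2$, and therefore
$$
0\le n_2-|G_{1,2}|^2-2|G_{2,2}|^2-\sum_{\zeta\in P'}|G_{\zeta,2}|^2 .
$$
We add $3/8$ of this inequality to the preceding one. The term with $G_{2,2}$
disappears, and all the coefficients in the sum over $\zeta$ become at most
$11/8$. Hence
$$
H\le\frac38\,n_2+\frac58|G_{1,2}|^2+\frac{11}8\,h .
$$
Together with \eqref{CH} and \eqref{C} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:long}]
Let $W(x)=\sum_{m\ne0}U_me^{imx}$ be the mean of $U$ in $y$. We define a
periodic vector $\phi(x)$ and a periodic symmetric matrix $S(x)$, both with zero
mean, by
$$
\phi'=W,\qquad S'=Q-I .
$$
We expand the inequality
\begin{equation}\label{square}
\bigl\langle|U_x+SU+\tfrac12\phi|^2\bigr\rangle\ge0 .
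\end{equation}
Since $\Tr S'S^2$ is a derivative,
$$
\langle|SU|^2\rangle=\langle\Tr(S'+I)S^2\rangle=\langle|S|^2\rangle
=\sum_{n\ne0}n^{-2}|Q_n|^2 .
$$
The three cross terms are found by integration by parts:
\begin{align*}
2\langle U_x\cdot SU\rangle&=\langle\Tr SQ'\rangle=-\sum_{n\ne0}|Q_n|^2,\\
\langle U_x\cdot\phi\rangle&=-\langle|W|^2\rangle,\\
\langle\phi\cdot SU\rangle&=\langle\phi\cdot S\phi'\rangle
=\tfrac12\langle|\phi|^2\rangle-\tfrac12\langle\phi\cdot Q\phi\rangle .
\end{align*}
By the Cauchy inequality in $y$, $\phi\cdot Q\phi\ge(\phi\cdot W)^2$. So
\eqref{square} gives
\begin{equation}\label{sos}
\sum_{|n|\ge2}(1-n^{-2})|Q_n|^2\le X-\langle|W|^2\rangle
+\tfrac34\langle|\phi|^2\rangle-\tfrac12\langle(\phi\cdot W)^2\rangle .
\end{equation}
The left-hand side is at least $\frac34\sum_{|n|\ge2}|Q_n|^2+\frac38|Q_4|^2$,
while $\langle|Q|^2\rangle=N+2|Q_1|^2+\sum_{|n|\ge2}|Q_n|^2$. Multiplying
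\eqref{sos} by $2/3$, we see that
$$
Z:=X-\tfrac12\langle|Q|^2\rangle-\tfrac14|Q_4|^2
$$
satisfies
\begin{equation}\label{Z}
\begin{aligned}
Z&\ge\tfrac13X-\tfrac12N+\tfrac23\langle|W|^2\rangle
-\tfrac12\langle|\phi|^2\rangle+\tfrac13\langle(\phi\cdot W)^2\rangle-|Q_1|^2\\
&=\sum_{m\ge1}w_mn_m+\sum_{l>0}\bigl(\tfrac23\omega_\xi^2-1\bigr)n_\xi
+\tfrac13\langle(\phi\cdot W)^2\rangle-|Q_1|^2 .
\end{aligned}
\end{equation}
Here we used $n_{-\xi}=n_\xi$, and
$$
w_m=\frac23m^2+\frac13-\frac1{m^2},\qquad
w_1=0,\quad w_2=\frac{11}4,\quad w_3=\frac{56}9 .
$$

The term with $\phi\cdot W$ absorbs the last term in Lemma~\ref{L:Q1}. Indeed,
the coefficient of $e^{3ix}$ in $|\phi|^2$ is
$$
b=-\sum_{m\ne0,3}\frac{G_{m,3-m}}{m(3-m)}=-G_{1,2}+r,\qquad
r=\sum_{m\ge4}\frac{2G_{m,3-m}}{m(m-3)}\,.
$$
Since $\phi\cdot W=\frac12(|\phi|^2)'$, the harmonics $\pm3$ alone give
$\langle(\phi\cdot W)^2\rangle\ge\frac92|b|^2$. Next, $|G_{m,3-m}|^2\le n_m$ and
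$$
\sum_{m\ge4}\frac4{m^2(m-3)^2}\le
\frac14+\frac1{25}+\frac1{81}+\frac4{49}\sum_{j\ge4}\frac1{j^2}<\frac13,
$$
so that $|r|^2\le\frac13\sum_{m\ge4}n_m$. Consequently,
$$
\frac54|G_{1,2}|^2\le\frac32|b|^2+\frac{15}2|r|^2\le
\frac13\langle(\phi\cdot W)^2\rangle+\frac52\sum_{m\ge4}n_m .
$$
We insert this and Lemma~\ref{L:Q1} into \eqref{Z}. The terms with $n_2$
cancel, and we are left with
$$
Z\ge\Bigl(w_3-\frac{19}4\Bigr)n_3+\sum_{m\ge4}\Bigl(w_m-\frac{29}4\Bigr)n_m
+\sum_{l>0}\Bigl(\frac23\omega_\xi^2-\frac{23}4\Bigr)n_\xi .
$$
Here $w_3-\frac{19}4>\frac43$, $w_m-\frac{29}4>\frac23(m^2-11)$ for $m\ge4$, and
$\sum_{l>0}n_\xi\le Y/2$. Comparing with \eqref{sigma} we obtain
$Z\ge\sigma-\frac{23}8Y$.
\end{proof}

\begin{remark}
For $U$ independent of $y$, Proposition~\ref{P:long} shows that orthonormal
$2\pi$-periodic functions with zero mean satisfy
$$
\int_0^{2\pi}\rho^2dx\le\frac1\pi\sum_{j=1}^N\|\varphi_j'\|^2,
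$$
and the constant $1/\pi$ is sharp.
\end{remark}

\section{Auxiliary inequalities}\label{S:Aux}

\begin{proposition}\label{P:sup}
For every admissible $U$
\begin{equation}\label{sup}
q\le8+\frac54E\qquad\text{and}\qquad q\le7+9\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $A>0$ and $b_\xi\ge0$ are such that
\begin{equation}\label{rows}
R_l:=\sum_{m:\,(m,l)\ne0}\frac1{A+b_{(m,l)}}\le1\quad\text{for every }l .
\end{equation}
For a unit vector $c\in\mathbb R^N$, Parseval's identity in $y$, the Cauchy
inequality in $m$ and \eqref{Pars} give
$$
c\cdot Q(x)c=\sum_l\Bigl|\sum_m(c\cdot U_{(m,l)})e^{imx}\Bigr|^2
\le\sum_\xi(A+b_\xi)|c\cdot U_\xi|^2\le A+\sum_\xi b_\xi n_\xi .
$$
So we only have to verify \eqref{rows} for the two sets of weights in
\eqref{sup}. By the Poisson summation formula, for $A,B>0$ and real $\theta$,
\begin{equation}\label{Poisson}
\sum_{m\in\mathbb Z}\frac1{A+B(m+\theta)^2}\le
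\Phi(A,B):=\frac\pi{\sqrt{AB}}\coth\Bigl(\pi\sqrt{A/B}\Bigr),
\end{equation}
with equality for $\theta=0$.

For the first inequality $A=8$. If $l\ne0$, then $b_\xi=\frac54\omega_\xi^2$ and
$R_l\le\Phi(8,\frac54)<0.994$. If $l=0$, then $b_{\pm1}=0$ and
$A+b_m=\frac{43}8+\frac54m^2$ for $|m|\ge2$. Since
$\Phi(\frac{43}8,\frac54)<1.213$, we have
$$
R_0=\Phi\Bigl(\frac{43}8,\frac54\Bigr)-\frac8{43}-\frac{16}{53}+\frac14<0.98 .
$$

For the second inequality $A=7$. If $l\ne0$, then $b_\xi=3\omega_\xi^2$ and
$R_l\le\Phi(7,3)<0.7$. If $l=0$, then $A+b_m$ equals $7$ for $|m|=1,2$, equals
$13$ for $|m|=3$, and equals $3m^2-26>3(m^2-9)$ for $|m|\ge4$. Therefore
$$
R_0<\frac47+2\Bigl(\frac1{13}+\frac1{22}+\frac1{49}+\frac1{82}\Bigr)
+\frac23\sum_{m\ge7}\frac1{m^2-9}\,.
$$
The last series telescopes to
$\frac16\bigl(\frac14+\frac15+\dots+\frac19\bigr)<\frac16$, and
$R_0<0.572+0.310+0.112<1$.
\end{proof}

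\end{document}
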